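# The liouvillian hull of a differential field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan proved that every intermediate differential field of an iterated antiderivative extension is again such an extension, and asked when a differential subfield of a liouvillian extension is liouvillian. We show that this holds exactly when its module of Kähler differentials is unipotent. Every differential subfield of transcendence degree $n$ lies in a unique smallest liouvillian extension, which needs at most $n$ antiderivatives and $n$ exponentials. Both bounds are sharp. We deduce subfield theorems for towers involving exponentials and polylogarithms. We also show that liouvillian, iterated Picard–Vessiot and iterated strongly normal extensions are each closed under intersection.

## 1. Introduction

### Conventions

Fields have characteristic zero and carry a fixed finite set of commuting derivations $\partial$. A prime stands for each derivation in turn, so $y'=ay+b$ means $\partial y=a_\partial y+b_\partial$ for all $\partial$.

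Fix a differential field $F$, with an arbitrary field of constants $C$, and a differential extension $U$ with the same constants. The fields in the theorems are differential subfields of $U$. A bar denotes algebraic closure inside $\overline U$, whose field of constants is $\overline C$. Since $(F,U)$ is arbitrary, each result also applies over any base field between $F$ and $U$, or between $\overline F$ and $\overline U$.

An element $t$ is an *antiderivative* over $L$ if $t'\in L$. It is an *exponential* over $L$ if $t\ne0$ and $t'/t\in L$. An extension $E=F(t_1,\dots,t_m)$ is *liouvillian* if each $t_i$ is algebraic, an antiderivative or an exponential over $E_{i-1}=F(t_1,\dots,t_{i-1})$. It is an *iterated antiderivative extension* if only antiderivatives occur. Let $n_a(E/F)$ and $n_e(E/F)$ count the transcendental antiderivative steps and the transcendental exponential steps. They do not depend on the tower (Lemma 2).

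### Previous results

Let $F\subseteq K\subseteq E$. The following results concern one derivation.

* Rosenlicht and Singer [RS] showed that $K$ need not be liouvillian when $E$ is. They proved a positive subfield theorem for generalized elementary extensions.
* Srinivasan [S1, Theorem 5.3] proved that if $E/F$ is an iterated antiderivative extension and $C$ is algebraically closed, then $K/F$ is an iterated antiderivative extension. He removed the hypothesis on $C$ in [S2, Theorem 2.2].
* For liouvillian $E$, the latter theorem resolves $K$ into a tower generated by solutions of linear equations. If $F$ is algebraically closed and $K\neq F$, it gives $y\in K\setminus F$ with $y'=ay+b$ over $F$. Towers of first order equations are obtained in [RoS] for Picard–Vessiot extensions with connected solvable group. As reported there, [S3] has a similar theorem for relatively algebraically closed subfields of liouvillian extensions.
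* Kumbhakar and Srinivasan [KS, Theorem 1.3] resolve a subfield of an iterated strongly normal extension into steps that *embed* in strongly normal extensions.

The general structure theorems do not decide whether $K$ itself is liouvillian. For instance, a step $y'=ay+b$ need not be liouvillian.

### New results

The $K$-vector space $\Omega_{K/F}$ of Kähler differentials is a differential module under
$$(f\,dg)'=f'\,dg+f\,d(g').$$
A vector $v$ is *horizontal* if $v'=0$. A module is *trivial* if it has a horizontal basis, and *unipotent* if it has a filtration by submodules with trivial quotients.

**Theorem A.** *Let $E/F$ be liouvillian, let $F\subseteq K\subseteq E$, and put $n=\operatorname{trdeg}(K/F)$.*

1. *$K/F$ is liouvillian if and only if $\Omega_{K/F}$ is unipotent.*
2. *There is a smallest liouvillian extension $K^\natural$ of $F$ containing $K$. It is generated over $K$ by a fundamental solution matrix of the direct sum of the composition factors of $\Omega_{K/F}$. In particular, the intersection of any nonempty family of liouvillian extensions of $F$ is liouvillian.*
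3. *We have $n_a(K^\natural/F)\le n$ and $n_e(K^\natural/F)\le n$. For every $n$ there is an example with equality in both.*

For one derivation, let $K=F\langle y\rangle$, where $y$ has minimal equation $P(y,\dots,y^{(n)})=0$. The condition in (1) then says that the linearized operator $\sum_i(\partial P/\partial y^{(i)})\,\partial^i$, made monic, is a product of operators $\partial-g'/g$ with $g\in K^\times$. By (3), a liouvillian solution of any algebraic differential equation of order $n$ can be built from algebraic operations, $n$ antiderivatives and $n$ exponentials. Tower lengths for $n=1$ were studied by Ōtsubo [O].

The next theorem gives conclusions for all intermediate fields at once. Call $L\subseteq L(Y)$ a *flat step* if $Y$ is an invertible matrix and there is a matrix $\omega$ with entries in $\Omega_{L/C}$ such that
$$d\omega=\omega\wedge\omega,\qquad \partial Y=\omega(\partial)Y\quad\text{for all }\partial,$$
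where either $Y$ is $1\times1$, or $\omega$ is strictly upper triangular and $Y$ is upper unitriangular. Flat steps are liouvillian. For $u\in L$, they allow one to adjoin $e^u$, $u^c$, $\log u$, abelian integrals at points over $L$, and the polylogarithms $\mathrm{Li}_1(u),\dots,\mathrm{Li}_k(u)$ together with $\log u$.

**Theorem B.**

1. *Let $F\subseteq F_1\subseteq F_2\subseteq E$. Suppose that, apart from finite algebraic steps, $F_1/F$ is built from antiderivatives, $F_2/F_1$ from flat steps, and $E/F_2$ from exponentials. Then $[K^\natural:K]<\infty$ for every intermediate field $K$ of $E/F$. In particular, $K/F$ is liouvillian whenever $K$ is algebraically closed in $E$.*
2. *Let $F_1/F$ be an iterated antiderivative extension. Let $\theta_1,\dots,\theta_r$ be exponentials over $F_1$, and let $E$ be a finite extension of $F_1(\theta_1,\dots,\theta_r)$. Then every intermediate field of $E/F$ is liouvillian over $F$.*

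Srinivasan's theorem follows from the case $E=F_1$ of (2); see Section 5.

An extension is *iterated strongly normal*, or *iterated Picard–Vessiot*, if it is a finite tower of extensions of that kind.

**Theorem C.** *Assume that there is one derivation and that $C$ is algebraically closed.*

1. *The intersection of any nonempty family of iterated strongly normal extensions of $F$ is iterated strongly normal. The same holds for iterated Picard–Vessiot extensions. So each intermediate field of such an extension lies in a smallest one.*
2. *Let $F\subseteq K\subseteq E$, where $E/F$ is a tower of strongly normal extensions whose Galois groups have solvable identity components. Then $K/F$ is a tower of finite and strongly normal extensions if and only if $\Omega_{K/F}$ is unipotent. This fails without solvability.*

To my knowledge these theorems are new, apart from the special cases mentioned and the easy necessity of unipotence. The use of differentials as a differential module follows Ax [A] and Rosenlicht [R]. Descent by series expansion is a classical method in this subject. Theorem C(1) is a differential analogue of Wielandt's theorem on joins of subnormal subgroups [W].

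## 2. Preliminaries

Subextensions of a finitely generated field extension are finitely generated, so they satisfy the ascending chain condition. If $E/F$ is liouvillian and $L\supseteq F$, then $EL/L$ is liouvillian, with the same generators.

**Lemma 1** (classical). *Work in an extension of $L$ with no new constants.*

(a) *An antiderivative over $L$ that is algebraic over $L$ lies in $L$. An exponential over $L$ that is algebraic over $L$ has a positive power in $L$.*

(b) *If antiderivatives $w_i$ and exponentials $\theta_j$ over $L$ are algebraically dependent over $L$, then $L$ contains a nontrivial constant linear combination of the $w_i$ or a nontrivial Laurent monomial in the $\theta_j$.*

Part (a) follows by taking the trace or the norm. Part (b) is the Kolchin–Ostrowski theorem [K1, §2].

**Lemma 2.** *Let $E/F$ be liouvillian.*

(a) *If $\overline E$ contains a transcendental antiderivative (respectively, exponential) over $\overline F$, then every tower for $E/F$ has a transcendental step of that type.*

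(b) *The numbers $n_a(E/F)$ and $n_e(E/F)$ are independent of the tower. They are monotone under inclusion of liouvillian extensions of $F$.*

*Proof.* Base change to $\overline F$ does not alter the counts of a tower, so we may work over $\overline F$. Let $s$ be as in (a), and let $i$ be the first index with $s$ algebraic over $E_i$. Then $s$ and $t_i$ are each transcendental over $E_{i-1}$ and are algebraically dependent over it. By Lemma 1(b) they have the same type. This proves (a).

Adjoining $s$ to the whole tower makes the $i$th step algebraic and leaves the transcendence degree of every other step unchanged. Adjoining an element algebraic over the base changes no count. Now adjoin, one at a time, the generators of a second tower for $E$. At the end all steps of the first tower are trivial, so the two towers have equal counts.

Monotonicity follows because a tower for a smaller extension can be continued to a tower for a larger one. ∎

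All modules below are finite dimensional. A module is unipotent exactly when its composition factors are trivial. Hence unipotence passes to submodules, quotients, extensions and base changes. Horizontal vectors that are independent over the constants are independent over the field.

For finitely generated extensions $F\subseteq L\subseteq K$ there is an exact sequence of modules
$$0\to K\otimes_L\Omega_{L/F}\to\Omega_{K/F}\to\Omega_{K/L}\to0.\tag{1}$$
If $t$ is an antiderivative or an exponential over $L$, then $dt$ or $dt/t$, respectively, is horizontal in $\Omega_{L(t)/L}$. Thus (1) shows that **$\Omega_{E/F}$ is unipotent whenever $E/F$ is liouvillian.**

**Lemma 3.** *Suppose $\Omega_{K/F}$ is unipotent. Let $y\in K$ be transcendental over $F$, with $y'=ay+b$ and $a,b\in F$. Then there is $\theta\in K^\times$ with $\theta'=a\theta$.*

*Proof.* We have $dy\ne0$ and $(dy)'=a\,dy$. The rank one submodule $K\,dy$ is unipotent, so $dy/\theta$ is horizontal for some $\theta\in K^\times$. This means $\theta'=a\theta$. ∎

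**Lemma 4.** *Let $F\subseteq K$, and let $t$ be an antiderivative or exponential over $F$ that is transcendental over $K$.*

(a) *If $u\in K(t)\setminus F(t)$ satisfies $u'=\alpha u+\beta$ with $\alpha,\beta\in F(t)$, then some $y\in K\setminus F$ satisfies $y'=ay+b$ with $a,b\in F$.*

(b) *The same holds with $F$, $K$, $F(t)$ and $K(t)$ replaced by their algebraic closures.*

*Proof.* Put $s=1/t$. Then $s'=\gamma s$ with $\gamma\in F[s]$.

For (a), let $\mathcal F=F((s))$ and $\mathcal K=K((s))$. For (b), replace $F$ and $K$ by $\overline F$ and $\overline K$, and let $\mathcal F\subseteq\mathcal K$ be the corresponding Puiseux series fields, which are algebraically closed. Differentiate series termwise by
$$(cs^q)'=(c'+q\gamma c)s^q.$$
This does not lower the order of a series. Embed $K(t)$, respectively its algebraic closure, in $\mathcal K$. The embedding is differential because derivations extend uniquely to algebraic extensions.

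We have $\alpha,\beta\in\mathcal F$. Comparing coefficients shows that $K$ and $\mathcal F$ are linearly disjoint over $F$. Hence $K(t)$ and $\mathcal F$ are linearly disjoint over $F(t)$, and so $u\notin\mathcal F$ in both cases.

Let $ys^q$ be the first term of $u$ whose coefficient is outside $F$. Let $v$ be the sum of the preceding terms, and put $w=u-v$. Then
$$w'-\alpha w=\beta+\alpha v-v'\in\mathcal F.$$
If $\alpha$ had negative order, the leading coefficient on the left would lie in $F^\times y$, which is impossible. So $\alpha$ has nonnegative order, and the coefficient of $s^q$ gives
$$y'+\bigl(q\gamma(0)-\alpha(0)\bigr)y\in F.\qquad∎$$

## 3. The criterion

**Proposition 5.** *Let $F\subsetneq K\subseteq E$, with $E/F$ liouvillian and $\Omega_{K/F}$ unipotent. Then some element of $K\setminus F$ is algebraic, an antiderivative or an exponential over $F$.*

*Proof.* We use induction on the length of a tower for $E$, over all base fields. Length zero is vacuous. Suppose $K\setminus F$ contains no such element. Then $K/F$ is a regular extension of positive transcendence degree. Put $t=t_1$ and $L=F(t)$.

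The fields $K$ and $L$ are linearly disjoint over $F$. If $t$ is algebraic over $F$, this follows from regularity. Otherwise $t$ is transcendental over $K$: if it were not, Lemma 1(a) would put $t$ or a power of $t$ in $K\setminus F$, contrary to our supposition.

Consequently $KL/L$ is regular and nontrivial, and
$$\Omega_{KL/L}=KL\otimes_K\Omega_{K/F}$$
is unipotent. By induction there is $u\in KL$, transcendental over $L$, that is an antiderivative or exponential over $L$.

*Case 1: $t$ is transcendental.* Lemma 4(a) gives $y\in K\setminus F$ with $y'=ay+b$ over $F$. Lemma 3 gives $\theta\in K^\times$ with $\theta'=a\theta$. By our supposition $\theta\in F$. Then $y/\theta\notin F$ and $(y/\theta)'=b/\theta\in F$, a contradiction.

*Case 2: $t$ is algebraic.* Let $\xi=du$ if $u$ is an antiderivative, and $\xi=du/u$ if $u$ is an exponential. This is a nonzero horizontal element of $\Omega_{KL/L}=\Omega_{KL/F}$.

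Choose a basis $e_1,\dots,e_n$ of $\Omega_{K/F}$ with $e_i'\in\sum_{j<i}Ke_j$, and write $\xi=\sum f_ie_i$ with $f_i\in KL$. Horizontality gives $f_j'\in\sum_{i>j}Kf_i$. Descending induction on $j$ and Lemma 1(a) show that every $f_j$ lies in $K$. Thus $\xi\in\Omega_{K/F}$.

It follows that $\xi$ is fixed by each of the $r=[KL:K]$ embeddings of $KL$ into $\overline K$ over $K$. Summing over them gives, respectively,
$$d(\operatorname{Tr}u)=r\xi\qquad\text{or}\qquad d(\operatorname Nu)/\operatorname Nu=r\xi,$$
where trace and norm are from $KL$ to $K$. So the element $v=\operatorname{Tr}u$, respectively $v=\operatorname Nu$, lies in $K\setminus F$.

By linear disjointness, $\operatorname{Tr}$ maps $L$ into $F$. Hence $v'=\operatorname{Tr}(u')\in F$, respectively $v'/v=\operatorname{Tr}(u'/u)\in F$. This is again a contradiction. ∎

**Proof of Theorem A(1).** Necessity was shown in Section 2. Conversely, suppose $\Omega_{K/F}$ is unipotent, and let $L$ be a maximal liouvillian extension of $F$ inside $K$. Then $E/L$ is liouvillian, and $\Omega_{K/L}$ is unipotent by (1). Proposition 5 forces $L=K$. ∎

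The hypothesis that $K$ lies in a liouvillian extension is needed. If $y$ is a nonconstant solution of $y'=y^3-y^2$, then $dy/(y^3-y^2)$ is horizontal in $\Omega_{\mathbb C(y)/\mathbb C}$. However, $y$ is not liouvillian over $\mathbb C$ [S2, Proposition 3.1].

## 4. The hull

The next lemma is a form of Clifford's theorem.

**Lemma 6.** *A semisimple differential module over $K$ remains semisimple over any algebraic Galois extension of $K$, and over any liouvillian extension of $K$.*

*Proof.* Let $V$ be simple. Suppose $K$ is the fixed field of a group $\Gamma$ of differential automorphisms of a field $N$. The sum $S$ of the simple submodules of $N\otimes_KV$ is nonzero and $\Gamma$-stable. Its reduced echelon basis, relative to a $K$-basis of $V$, is therefore fixed by $\Gamma$. So $S\cap V$ is a nonzero submodule of $V$, and $S=N\otimes V$.

This covers Galois extensions. It also covers $N=K(t)$ for a transcendental antiderivative or exponential $t$, using the group generated by $t\mapsto t+1$ or by $t\mapsto2t$.

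Finally, let $L/K$ be finite with Galois closure $N$, and let $W\subseteq L\otimes V$ be a submodule. There is a module projection $N\otimes_K V\to N\otimes_LW$. The average of its conjugates under $\operatorname{Gal}(N/L)$ descends to a module projection $L\otimes V\to W$. So $L\otimes V$ is semisimple. The lemma follows by induction along a tower. ∎

**Proof of Theorem A(2).** Let $V$ be the direct sum of the composition factors of $\Omega_{K/F}$. In a $K$-basis of $V$, horizontality is a linear system $Y'=AY$ over $K$.

Let $E$ be any liouvillian extension of $F$ containing $K$. By (1), $E\otimes_K\Omega_{K/F}$ is a submodule of $\Omega_{E/F}$, so $E\otimes V$ is unipotent. Since $E/K$ is liouvillian, $E\otimes V$ is also semisimple by Lemma 6. Hence it is trivial, and the system has an invertible solution matrix $Y$ over $E$.

Two invertible solution matrices over $U$ differ by a factor in $\mathrm{GL}_n(C)$. Thus $K^\natural:=K(Y)$ is independent of $E$ and is contained in every such $E$.

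It remains to show that $K^\natural/F$ is liouvillian. The module $K^\natural\otimes_K\Omega_{K/F}$ is unipotent by construction. The module $\Omega_{K^\natural/K}$ is spanned by the entries of $Y^{-1}dY$. These are horizontal, because $dA=0$ in that module and so
$$(Y^{-1}dY)'=-Y^{-1}A\,dY+Y^{-1}A\,dY=0.$$
By (1), $\Omega_{K^\natural/F}$ is unipotent, and Theorem A(1) applies.

If $K$ is an intersection of liouvillian extensions, then $K^\natural$ lies in each of them, so $K^\natural=K$. ∎

**Proof of Theorem A(3).** We first prove the following statement. For one derivation it is essentially [S2, Theorem 2.2(III)].

> If $E/F$ is liouvillian, $F\subseteq K\subseteq\overline E$ and $\overline K\ne\overline F$, then some $y\in\overline K\setminus\overline F$ satisfies $y'=ay+b$ over $\overline F$.

Use induction on the length of the tower, with first generator $t$. If $t\in\overline F$, replace $F$ and $K$ by $F(t)$ and $K(t)$. If $t\in\overline K\setminus\overline F$, take $y=t$. Otherwise apply the induction hypothesis to $K(t)/F(t)$, and then Lemma 4(b).

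Applying this statement repeatedly gives algebraically closed differential fields
$$\overline F=K_0\subsetneq\dots\subsetneq K_n=\overline K,\qquad K_i=\overline{K_{i-1}(y_i)},\qquad y_i'=a_iy_i+b_i,\tag{2}$$
with $a_i,b_i\in K_{i-1}$. Lemma 3, applied to the liouvillian extension $EK_{i-1}(y_i)/K_{i-1}$, gives $\theta_i\in\overline E^\times$ with $\theta_i'=a_i\theta_i$. Note that $(y_i/\theta_i)'=b_i/\theta_i$.

Starting from $\overline F$, and for $i=1,\dots,n$ in turn, adjoin the algebraic elements $a_i,b_i$, the exponential $\theta_i$, and the antiderivative $y_i/\theta_i$. After one more finite extension we obtain a liouvillian extension $E^*/\overline F$ that contains $K$ and has $n_a\le n$ and $n_e\le n$.

The module $E^*\otimes_K\Omega_{K/F}$ embeds in $\Omega_{E^*/F}=\Omega_{E^*/\overline F}$, so $E^*\otimes V$ is unipotent. It is semisimple by Lemma 6, applied to $K\subseteq K\overline F\subseteq E^*$. Hence it is trivial, and
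$$K^\natural\overline F\subseteq E^*\subseteq\overline{K(\theta_1,\dots,\theta_n)}.\tag{3}$$
Lemma 2(b) now gives both bounds.

For sharpness, take $F=\mathbb C(z)$ and $\mathbb Q$-linearly independent $\lambda_1,\dots,\lambda_n\in\mathbb C$. Consider the germs at $z=1$
$$x_j=e^{\lambda_jz},\qquad w_j=\int \frac{x_j}{z}\,dz,\qquad y_j=\frac{w_j}{x_j}.$$
By Lemma 1(b), the $x_j$ are algebraically independent over $F$.

Suppose $\sum c_jw_j=g\in F(x_1,\dots,x_n)$ with $c_j\in\mathbb C$. Expand $g$ in $F((x_1))\cdots((x_n))$. The coefficient $g_j\in F$ of the monomial $x_j$ satisfies $g_j'+\lambda_jg_j=c_j/z$. The left side cannot have a simple pole, so $c_j=0$. By Lemma 1(b), all $2n$ elements $x_j,w_j$ are algebraically independent over $F$.

Since $y_j'=-\lambda_jy_j+1/z$, the field $K=F(y_1,\dots,y_n)$ is differential, and it has transcendence degree $n$. By Lemma 3, $K^\natural$ contains every $x_j$. Thus $K^\natural=F(x_1,w_1,\dots,x_n,w_n)$, which has $n_a=n_e=n$. ∎

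## 5. Proof of Theorem B

**Lemma 7.** *Let $N/L$ be a tower of finite algebraic steps and flat steps. Let $W$ be the space of horizontal elements of $\Omega_{N/L}$, a vector space over the constants. Then $W$ spans $\Omega_{N/L}$, and there is a filtration $0=W_0\subseteq W_1\subseteq\dots\subseteq W_k=W$ with $dW_j\subseteq\bigwedge^2W_{j-1}$ for $j\geq1$.*

*Proof.* For each flat step, form the matrix $\eta=Y^{-1}(dY-\omega Y)$, with entries in $\Omega_{N/C}$. Then $\eta(\partial)=0$ for every $\partial$. Applying $d$ to $Y\eta=dY-\omega Y$, and using $d\omega=\omega\wedge\omega$, gives
$$d\eta=-\eta\wedge\eta.$$
The action of $\partial$ on forms is the Lie derivative $i_\partial d+d\,i_\partial$. Hence the entries of $\eta$ are horizontal.

Pass to $\Omega_{N/L}$. Modulo the differentials of the preceding field in the tower, $Y\eta$ equals $dY$. So the entries of all the matrices $\eta$ span $\Omega_{N/L}$ over $N$. Being horizontal, they span $W$ over the constants.

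Each $\eta$ is either $1\times1$ and closed, or strictly upper triangular. For $j\ge1$, let $W_j$ be spanned by the $1\times 1$ forms and by all entries $\eta_{pq}$ with $q-p\le j$. The formula $d\eta_{pq}=-\sum_{p<l<q}\eta_{pl}\wedge\eta_{lq}$ gives the assertion. ∎

**Proof of B(1).** Use the notation of (2). By (3), it suffices to prove $\theta_i\in K_i$ for each $i$. Fix $i$, put $L=K_{i-1}$, and drop the index from $y_i,\theta_i,a_i,b_i$. Suppose, for a contradiction, that $y$ and $\theta$ are algebraically independent over $L$.

*Claim. If $M$ is the algebraic closure of a liouvillian extension of $L$ and $\theta\notin M$, then $y$ and $\theta$ are algebraically independent over $M$.*

Otherwise the antiderivative $y/\theta$ over $M(\theta)$ is algebraic over that field, so $y\in M(\theta)$ by Lemma 1(a). The constant term $y_0$ of $y$ in $M((\theta))$ satisfies $y_0'=ay_0+b$. Hence $y_0=y-c\theta$ for a constant $c$, and $y_0$ is transcendental over $L$. Apply Lemma 3 to a liouvillian extension of $L$ that lies in $M$ and contains $y_0$. It shows that a nonzero constant multiple of $\theta$ lies in $M$. This contradiction proves the claim.

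Put $L_1=\overline{LF_1}$ and $L_2=\overline{LF_2}$. The extension $LF_1/L$ has no transcendental exponential step, so $\theta\notin L_1$ by Lemma 2(a). By the claim, $y$ and $\theta$ are algebraically independent over $L_1$.

The extension $EL_2(\theta)/L_2(\theta)$ has no transcendental antiderivative step. By Lemma 2(a), $y/\theta$ is algebraic over $L_2(\theta)$. The claim now forces $\theta\in L_2$, and hence $y\in L_2$.

So $y$ and $\theta$ lie in a tower $N/L_1$ of finite algebraic steps and flat steps. In $\Omega_{N/L_1}$, the forms $\alpha=d\theta/\theta$ and $\beta=dy/\theta$ are horizontal, and
$$d\beta=-\alpha\wedge\beta\ne0.$$
In the filtration of Lemma 7, let $j$ be minimal with $\beta\in W_j$. Then $\alpha\wedge\beta$ is a nonzero decomposable vector of $\bigwedge^2W$ that lies in $\bigwedge^2W_{j-1}$. Both of its factors therefore lie in $W_{j-1}$. This contradicts the choice of $j$. ∎

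**Proof of B(2).** Write $\theta^m=\prod_j\theta_j^{m_j}$, and let $\Lambda=\{m\in\mathbb Z^r:\theta^m\in KF_1\}$. By Lemma 1(b),
$$\operatorname{trdeg}(E/KF_1)\ge r-\operatorname{rank}\Lambda\ge\operatorname{trdeg}\bigl(E/F_1(\theta^m:m\in\Lambda)\bigr).$$
So $KF_1$ is finite over $F_1(\theta^m:m\in\Lambda)$, and is therefore liouvillian over $F$. Hence $K^\natural\subseteq KF_1$.

By Lemma 1(a), $KF_1/K$ is purely transcendental. By B(1), $K^\natural/K$ is algebraic. Thus $K^\natural=K$. ∎

**Srinivasan's theorem.** Let $E=F_1$. Then $K/F$ is liouvillian, and $n_e(K/F)\le n_e(E/F)=0$. By Lemma 1(a), $E$ is purely transcendental over each intermediate differential field, so a tower for $K$ has no proper algebraic step. Thus $K/F$ is an iterated antiderivative extension.

**The order of the steps matters.** The first two examples are from [RS], with $F=\mathbb C(z)$.

* For $K=F(e^{-z^2}\int e^{z^2})$, the hull is the transcendental extension $K(e^{z^2})$. So in B(1), arbitrary antiderivatives cannot follow exponentials.
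* For $K=F(\sqrt{1-z^2}\arcsin z)$, the hull is the quadratic extension $K(\sqrt{1-z^2})$. So in B(2), the algebraic step cannot come first.
* The exponentials in B(2) cannot be nested. Let $x=e^z$ and $t=e^x$, and let $K$ be the subfield of $\mathbb C(x,t)$ fixed by the differential involution $(x,t)\mapsto(-x,1/t)$. The horizontal elements of $\Omega_{\mathbb C(x,t)/\mathbb C(x^2)}$ are the constant multiples of $dt/t$, and the involution negates them. So the rank one quotient $\Omega_{K/\mathbb C(x^2)}$ of $\Omega_{K/\mathbb C}$ is nontrivial, and $K/\mathbb C$ is not liouvillian.

## 6. Proof of Theorem C

Here there is one derivation and $C$ is algebraically closed. Replace $U$ by its differential closure, which has the same constants. Every strongly normal extension of a field $M$ with $F\subseteq M\subseteq U$ then embeds in $U$ over $M$ [K3].

We use the following standard facts about a strongly normal extension $N/L$ with group $G$ and Lie algebra $\mathfrak g$ [K2, Chapter VI].

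* **(G1)** Closed subgroups correspond to intermediate differential fields, and closed normal subgroups to strongly normal subextensions. The latter are Picard–Vessiot if $N/L$ is. The compositum of two strongly normal extensions of $L$ is strongly normal, and hence so is their intersection.
* **(G2)** For $L\subseteq M\subseteq U$, the extension $NM/M$ is strongly normal with group $\operatorname{Gal}(N/N\cap M)$. It is Picard–Vessiot if $N/L$ is.
* **(G3)** The space of $L$-derivations of $N$ commuting with $\partial$ is $G$-equivariantly identified with $\mathfrak g$, compatibly with subgroups, and it spans $\operatorname{Der}(N/L)$. Dually, $\Omega_{N/L}$ is trivial with horizontal space $\mathfrak g^*$. For a closed subgroup $J$, the submodule $N\otimes\Omega_{N^J/L}$ has horizontal space $(\mathfrak g/\operatorname{Lie}J)^*$.

We also use the first step of the tower given by [KS, Theorem 1.3].

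* **(KS)** If $L\subsetneq K\subseteq E$ and $E/L$ is iterated strongly normal (respectively, iterated Picard–Vessiot), then there is a strongly normal (respectively, Picard–Vessiot) extension $N/L$ with $N\cap K\ne L$.

Let $L=E_0\subseteq\dots\subseteq E_m=E$ be a tower of strongly normal extensions, and put $G_i=\operatorname{Gal}(N/N\cap E_i)$. By (G1), $NE_{i-1}\cap E_i$ is strongly normal over $E_{i-1}$. By (G2), we obtain a chain
$$G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_m=\operatorname{Gal}(N/N\cap E),\tag{4}$$
in which $G_{i-1}/G_i$ is a quotient of $\operatorname{Gal}(E_i/E_{i-1})$.

A *subideal* of $\mathfrak g$ is a subalgebra reached from $\mathfrak g$ by a finite chain in which each term is an ideal of the preceding one.

**Lemma 8.** *Let $G$ be an algebraic group over $C$, and let $J$ be a proper closed subgroup with $G=G^\circ J$. Put $\mathfrak j=\operatorname{Lie}J$, and let $\mathfrak k$ be the largest ideal of $\mathfrak g$ contained in $\mathfrak j$. Suppose $J$ is the closure of the group generated by closed subgroups $H_\nu$, each acting unipotently on $\mathfrak g/\mathfrak j$. Suppose also that either*

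(i) *every $\operatorname{Lie}H_\nu$ is a subideal of $\mathfrak g$, or*

(ii) *$\mathfrak g/\mathfrak k$ is solvable.*

*Then $J$ lies in a proper closed normal subgroup of $G$.*

*Proof.* The ideal $\mathfrak k$ is stable under $G^\circ$ and under $J$. So the adjoint action gives a representation $\rho:G\to\mathrm{GL}(\mathfrak g/\mathfrak k)$.

Let $h\in H_\nu$, and let $s$ be the semisimple part of $\operatorname{Ad}h$. It is an automorphism of $\mathfrak g$. Write $\mathfrak g=\mathfrak g^s\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the eigenspaces with eigenvalue different from $1$. By hypothesis $\mathfrak m\subseteq\mathfrak j$. The subalgebra generated by $\mathfrak m$ is normalized by both $\mathfrak g^s$ and $\mathfrak m$. It is therefore an ideal, and it lies in $\mathfrak k$. Hence $\rho(h)$ is unipotent.

Thus each $\rho(H_\nu)$ is unipotent, and so connected. It follows that $\rho(J)$ and $\rho(G)$ are connected.

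Let $Q$ be the quotient of $\rho(G)$ by its unipotent radical. We claim that each $H_\nu$ has trivial image in $Q$. In case (i), subideals of a reductive Lie algebra are ideals, so the image is a connected normal unipotent subgroup of the reductive group $Q$. In case (ii), $Q$ is a torus. The claim follows in both cases. If $Q\ne1$, the kernel of $G\to Q$ is the required subgroup.

Suppose $Q=1$. Then $\rho(G)$ is unipotent and $\mathfrak g/\mathfrak k$ is nilpotent. We have $\mathfrak j\ne\mathfrak g$, because $J\neq G=G^\circ J$. Nilpotence then gives $\mathfrak j+[\mathfrak g,\mathfrak g]\ne\mathfrak g$. So $P=J[G^\circ,G^\circ]$ is a proper closed subgroup.

The group $J$ acts on the connected commutative group
$$B=G^\circ\big/\bigl((J\cap G^\circ)[G^\circ,G^\circ]\bigr)$$
through a finite quotient, and it acts unipotently on $\operatorname{Lie}B$. It therefore acts trivially on $\operatorname{Lie}B$, and hence on $B$. This means $[G^\circ,J]\subseteq P$. So $P$ is normal in $G=G^\circ J$. ∎

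**Proof of C(1).** Let $K=\bigcap_\nu E_\nu$. Let $L$ be a maximal extension of $F$ inside $K$ of the kind under consideration, and suppose $L\ne K$. By (G2), each $E_\nu/L$ is of the same kind.

If $L$ is not algebraically closed in $K$, choose a finite Galois extension $N/L$ with $N\cap K\ne L$. Otherwise choose $N$ by (KS). Put
$$G=\operatorname{Gal}(N/L),\qquad H_\nu=\operatorname{Gal}(N/N\cap E_\nu),\qquad J=\operatorname{Gal}(N/N\cap K).$$
Then $J\ne G$, and $J$ is the closure of the group generated by the $H_\nu$. Each $H_\nu$ is subnormal by (4).

In the first case, $J$ is subnormal by Wielandt's theorem [W] that subnormal subgroups of a finite group generate a subnormal subgroup.

In the second case, $N^{G^\circ}\cap K=L$, so $G=G^\circ J$. By (4), each $\operatorname{Lie}H_\nu$ is a subideal. Moreover, $G_i$ acts trivially on $\operatorname{Lie}G_{i-1}/\operatorname{Lie}G_i$. So $H_\nu$ acts unipotently on $\mathfrak g/\operatorname{Lie}H_\nu$, and hence on $\mathfrak g/\mathfrak j$. Thus Lemma 8(i) applies.

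In both cases $J$ lies in a proper closed normal subgroup $P$. Then $L\subsetneq N^P\subseteq K$, and $N^P/L$ is strongly normal (respectively, Picard–Vessiot). This contradicts the maximality of $L$. ∎

**Proof of C(2).** Necessity follows from (G3) and (1).

Conversely, suppose $\Omega_{K/F}$ is unipotent. Let $L$ be a maximal tower of finite and strongly normal extensions of $F$ inside $K$, and suppose $L\ne K$. Choose $N/L$ by (KS), with group $G$. Put $M=N\cap K$ and $J=\operatorname{Gal}(N/M)=\operatorname{Gal}(NK/K)$. Since $L$ is algebraically closed in $K$, we have $G=G^\circ J$.

The submodule $K\otimes_M\Omega_{M/L}$ of $\Omega_{K/L}$ is unipotent. By (G3), it becomes trivial over $NK$, with horizontal space $(\mathfrak g/\mathfrak j)^*$. A filtration over $K$ with trivial quotients induces a filtration of this space, and $J$ acts trivially on its quotients. So $J$ acts unipotently on $\mathfrak g/\mathfrak j$.

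The quotients in the chain (4) for $E/L$ have solvable Lie algebras. So some term of the derived series of $\mathfrak g$ lies in $\operatorname{Lie}G_m\subseteq\mathfrak j$, and $\mathfrak g/\mathfrak k$ is solvable. Lemma 8(ii), with the single subgroup $H_\nu=J$, contradicts the maximality of $L$ as before.

Finally, let $E/F$ be Picard–Vessiot with group $\mathrm{SL}_2$, and let $K$ be the fixed field of a maximal unipotent subgroup $H$. An $H$-stable flag in $(\mathfrak{sl}_2/\operatorname{Lie}H)^*$ descends to $K$ and shows that $\Omega_{K/F}$ is unipotent. However, $\mathrm{SL}_2$ is connected and has no proper closed normal subgroup containing $H$. So $K$ contains no nontrivial finite or strongly normal extension of $F$. Solvability therefore cannot be dropped. ∎
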